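\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cR{\mathcal R}
\def\fp{\mathfrak p}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Lagrangian embeddings without the Delzant condition]
{Hamiltonian-minimal Lagrangian embeddings\\ without the Delzant condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
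A rational intersection of real quadrics $\cR\subset\R^m$ determines a
Hamiltonian-minimal Lagrangian immersion of a manifold $N$ in $\C^m$.
Mironov and Panov proved that it is an embedding exactly when the
associated polyhedron is Delzant. We prove that for every compact $\cR$,
with no condition on the polytope, $N\times S^1$ has a Hamiltonian-minimal
Lagrangian embedding in $\C^{m+1}$, and in every compact toric K\"ahler
manifold of that dimension. The circle cannot be omitted in general. The
same holds for every $\cR$-bundle over $T^{m-n}$, $n=\dim\cR$, whose
monodromy consists of sign changes of the coordinates. In particular, if
$\cR_P$ is the real moment-angle manifold of any simple $n$-polytope with
$m$ facets, then $\cR_P\times T^{m-n+1}$ embeds in $\C^{m+1}$ as a
Hamiltonian-minimal Lagrangian submanifold.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the closed manifolds that can be realised as embedded
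Hamiltonian-minimal Lagrangian submanifolds, starting from an intersection
of real quadrics.

Following Oh~\cite{Oh}, a Lagrangian immersion in a K\"ahler manifold is
\emph{Hamiltonian-minimal}, or \emph{$H$-minimal}, if Hamiltonian
deformations do not change its volume to first order. Mironov~\cite{Mi}
associated an $H$-minimal Lagrangian immersion
$N_\Gamma\looparrowright\C^m$ with every nondegenerate rational
intersection $\cR$ of $m-n$ diagonal quadrics in $\R^m$. The manifold
$N_\Gamma$ fibres over $T^{m-n}$ with fibre $\cR$. Mironov and
Panov~\cite[Theorem~4.5]{MP1} showed that this immersion is injective if and
only if the polyhedron $P=\cR/\{\pm1\}^m$ is Delzant. The construction was
later carried over to toric varieties~\cite{MP2},~\cite{Ko}, and used to
produce monotone Lagrangian submanifolds~\cite{Og},~\cite{OS}; in these
works too, embeddedness comes from a condition of Delzant type. The
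condition restricts both the fibre and the monodromy. Many simple polytopes
have no Delzant realisation, and for a simplex only one of the two sphere
bundles over the circle is obtained in each dimension.

We show that one additional circle removes these restrictions.
\emph{For every compact $\cR$, the manifold $N_\Gamma\times S^1$ has an
$H$-minimal Lagrangian embedding in $\C^{m+1}$.} More generally, $N_\Gamma$
can be replaced by the $\cR$-bundle over $T^{m-n}$ with an arbitrary
monodromy $\Z^{m-n}\to\{\pm1\}^m$, and $\C^{m+1}$ by any toric K\"ahler
manifold of the same dimension with a fixed point (Theorem~\ref{main} and
Corollary~\ref{cor}). The number of additional circles is optimal. Indeed,
the Klein bottles of even dimension $m$ are among the $N_\Gamma$, and by
theorems of Shevchishin~\cite{Sh} and Nemirovski~\cite{Ne} they have no
Lagrangian embedding in $\C^m$ at all.

Without $H$-minimality the statement is classical: if a closed manifold $N$
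has a Lagrangian immersion in $\C^m$, then $N\times S^1$ has a Lagrangian
embedding in $\C^{m+1}$ (Audin, Lalonde and Polterovich~\cite{ALP}). One can
separate the sheets of $N$ by the last coordinate, and then surround the
resulting isotropic submanifold by a thin tube. Our task is to perform both
steps within the solutions of an elliptic equation of order four.

We separate the sheets by a function close to
$\sum_j\eps_jF_je^{i\vartheta_j}$. Here the $\vartheta_j$ are angular
coordinates on a finite cover of the base torus, the $F_j$ are positive
functions on $\cR$, and $\eps_1\gg\dots\gg\eps_{m-n}$, as in an iterated
cabling of a knot. Every summand has to be close to a solution of the
linearised equation; suitable frequencies are found in
Section~\ref{freq}. In Sections~\ref{tubes} and~\ref{reduction} we reduce
the problem to one scalar equation, with estimates that are uniform as the
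radius of the tube tends to zero. In Section~\ref{embeddings} we solve this
equation and choose the arithmetic data so that the tube is embedded and
has the prescribed topology. Lyapunov--Schmidt reduction and rescaling at a
point were applied to $H$-minimal submanifolds in~\cite{JLS} and~\cite{BC},
and equivariant deformations in~\cite{BPS}. Sums of resonant Fourier modes
describe the $H$-minimal tori in $\C^2$, see~\cite{HR}, and variational
problems for isotropic submanifolds were considered in~\cite{CM}.

We do not determine which individual $N_\Gamma$ embed $H$-minimally without
the extra circle. In particular, the question raised in~\cite{MP1} about
$S^{m-1}\times S^1\subset\C^m$ with $m$ odd is not answered here; we obtain
$S^{m-1}\times T^2\subset\C^{m+1}$. Noncompact intersections are not
treated.

\medskip
Our conventions are as follows:
\begin{itemize}
\item $m>n\ge1$, and $r=m-n$ is the number of quadrics;
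\item $S^1=\R/2\pi\Z$ and $T^r=(S^1)^r$;
\item $\T^m$ is the group of diagonal unitary matrices, and
$E=\{\pm1\}^m\subset\T^m$;
\item Laplacians are nonnegative, and the mean curvature vector $H$ is the
trace of the second fundamental form $\mathrm{II}$.
\end{itemize}

\section{Intersections of quadrics}\label{quadrics}
For $\Gamma=(\gamma_1,\dots,\gamma_m)$ with $\gamma_k\in\R^r$, and for
$c\in\R^r$, put
\[
  \cR=\cR_{\Gamma,c}=\Bigl\{u\in\R^m\colon\sum_{k=1}^m\gamma_ku_k^2=c\Bigr\}.
\]
We always assume that $\cR$ is nonempty, compact and \emph{nondegenerate}.
The last condition means that the vectors $\gamma_k$ with $u_k\ne0$ span
$\R^r$ for each $u\in\cR$. Then $\cR$ is a closed $n$-manifold with an
action of $E$, and $\cR/E$ is a simple polytope. Every simple $n$-polytope
$P$ with $m$ facets arises in this way from its \emph{real moment-angle
manifold} $\cR_P$, see~\cite[\S4]{MP1}. At a point where $u_k=0$, the $k$th
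basis vector is tangent to $\cR$, so zero is a regular value of $u_k$ on
$\cR$.

A homomorphism $\tau\colon\Z^r\to E$ defines a bundle over a torus,
\[
  N_\tau=(\cR\times\R^r)/\Z^r,\qquad \ell\cdot(u,v)=(\tau(\ell)u,v+\ell).
\]
If the $\gamma_k$ generate a lattice, which we identify with $\Z^r$, then
the manifold $N_\Gamma$ of~\cite{MP1} is $N_\tau$ with
$\tau(\ell)_k=(-1)^{\langle\gamma_k,\ell\rangle}$. An $E$-equivariant
diffeomorphism of $\cR$ does not change $N_\tau$, and this allows us to
normalise the quadrics.

\begin{lemma}\label{normal}
The manifold $\cR$ is $E$-equivariantly diffeomorphic to a nondegenerate
intersection with coefficients
\begin{equation}\label{nf}
  \gamma_k=(1,\beta_k)\in\R\times\R^{r-1},\qquad
  \beta_1+\dots+\beta_m=0,\qquad c=(1,0).
\end{equation}
\end{lemma}
\begin{proof}
By~\cite[Proposition~4.2]{MP1}, a compact $\cR$ is the intersection of an
ellipsoid $\sum\gamma_{1k}u_k^2=c_1$ with a cone $\sum\beta'_ku_k^2=0$,
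where $\beta_k'\in\R^{r-1}$. The equations of the cone are nondegenerate
away from the origin. Choose $v\in\cR$ with no zero coordinate. Rescaling
the $k$th coordinate by $v_k$ replaces $\beta'_k$ by
$\beta_k=v_k^2\beta'_k$, and these vectors sum to zero. Now project
radially onto the unit sphere.
\end{proof}

Consider the Lagrangian immersion of~\cite{Mi}, written on a covering space:
\[
  \iota_{\Gamma,c}\colon\cR_{\Gamma,c}\times\R^r\to\C^m,\qquad
  (u,\phi)\mapsto\bigl(u_ke^{i\langle\gamma_k,\phi\rangle}\bigr)_{k=1}^m.
\]
No rationality is needed here. Put $\gamma=\sum\gamma_k$ and
$G(u)=\sum u_k^2\gamma_k\gamma_k^T$. The induced metric is
$g_\cR+\langle d\phi,G\,d\phi\rangle$. The tangent space at $(u,\phi)$ is
the image of $T_u\cR\oplus i(T_u\cR)^\perp$ under
$\mathrm{diag}(e^{i\langle\gamma_k,\phi\rangle})$. Hence the Lagrangian
angle $\theta$ and the mean curvature satisfy
\begin{equation}\label{angle}
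  d\theta=\langle\gamma,d\phi\rangle,\qquad H=i\nabla\theta .
\end{equation}

From now on $\Gamma_0$ denotes the configuration~\eqref{nf}, and $\cR$ the
corresponding intersection. For it we have $\gamma=(m,0)$ and
$G=\mathrm{diag}(1,G')$, where $G'=\sum u_k^2\beta_k\beta_k^T$. The
immersion lies in the unit sphere, $\partial/\partial\phi_1$ is a unit
Killing field, $\nabla\theta=m\,\partial/\partial\phi_1$, and $H=-mz$ at the
point $z$.

\begin{construction}[equivariant Weinstein chart]\label{chart}
Let $\mathrm{pr}$ be the nearest point projection of a tubular neighbourhood
of $\cR\subset\R^m$ onto $\cR$. For $(\Gamma,c)$ close to~\eqref{nf} we use
it to identify $\cR_{\Gamma,c}$ with $\cR$. Given $v$ in this neighbourhood,
$\phi\in\R^r$, and a covector $\xi$ on $\cR$ at $u=\mathrm{pr}(v)$, set
\[
  y=-(d\,\mathrm{pr}_v)^*\xi\in\R^m,\qquad
  z_k=(v_k+iy_k)e^{i\langle\gamma_k,\phi\rangle},\qquad
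  b=\tfrac12\Bigl(\sum|z_k|^2\gamma_k-c\Bigr).
\]
Then $\frac12\im\sum\bar z_kdz_k$ differs from
$\xi\,du+\langle b,d\phi\rangle$ by a closed form. By nondegeneracy, for
small $(\xi,b)$ we can use $(u,\phi,\xi,b)$ as coordinates in place of
$(v,\phi,\xi)$. Thus $z$ defines a symplectic local diffeomorphism
\[
  \Psi=\Psi_{\Gamma,c}\colon\Omega\to\C^m,
\]
where $\Omega$ is a fixed neighbourhood of the zero section in
$T^*(\cR\times\R^r)$, invariant under $E$ and translations. It depends
smoothly on $(\Gamma,c)$, and it takes the graph of a constant form
$\langle b,d\phi\rangle$ to the immersion $\iota_{\Gamma,c+2b}$. The action
of $(e,\phi_0)\in E\times\R^r$ on $\Omega$ corresponds to
$\mathrm{diag}(e_ke^{i\langle\gamma_k,\phi_0\rangle})$, and the involution
$(u,\phi,\xi,b)\mapsto(u,-\phi,-\xi,b)$ corresponds to complex conjugation.
\end{construction}

The next lemma shows that small $E$-invariant perturbations create no new
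pairs of points with the same image.

\begin{lemma}\label{double}
Suppose that $\Gamma$ has rational entries. There is $\delta>0$, uniform in
$c$ near $(1,0)$, with the following property. Let $p,p'$ be $E$-invariant
$1$-forms on $\cR_{\Gamma,c}\times\R^r$ of $C^1$-norm less than $\delta$,
and let $\Psi(p(u,\phi))=\Psi(p'(u',\phi'))$. Then $u$ and $u'$ have the
same support $I=\{k\colon u_k\ne0\}$, and
\[
  \langle\gamma_k,\phi'-\phi\rangle\in\pi\Z,\qquad
  u_k'=e^{i\langle\gamma_k,\phi'-\phi\rangle}u_k\qquad\text{for }k\in I.
\]
\end{lemma}
\begin{proof}
The function $e^{-i\langle\gamma_k,\phi\rangle}\Psi_k(p(u,\phi))-u_k$ has
$C^1$-norm $O(\delta)$ and is odd under the $k$th reflection. As zero is a
regular value of $u_k$, we get
\[
  \Psi_k(p(u,\phi))=u_ke^{i\langle\gamma_k,\phi\rangle}(1+O(\delta)),
\]
and likewise for $p'$. So the supports agree, and
$\langle\gamma_k,\phi'-\phi\rangle$ is within $O(\delta)$ of $\pi\Z$ for
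$k\in I$. The vectors $\gamma_k$, $k\in I$, are rational and span $\R^r$.
Therefore $\phi'-\phi=\phi_0+O(\delta)$ for some $\phi_0$ with
$\langle\gamma_k,\phi_0\rangle\in\pi\Z$ for all $k\in I$. Define $e\in E$ by
$e_k=e^{i\langle\gamma_k,\phi_0\rangle}$ for $k\in I$ and $e_k=1$ otherwise.
Then $eu'=u+O(\delta)$, and $(e,-\phi_0)$ fixes the common image point in
$\C^m$. The covectors $p(u,\phi)$ and $(e,-\phi_0)\cdot p'(u',\phi')$ are
thus $O(\delta)$-close and have the same image. By equivariance and
compactness, $\Psi$ is injective on balls of a fixed radius near the zero
section. Hence $eu'=u$ and $\phi'-\phi_0=\phi$ when $\delta$ is small.
\end{proof}

\section{Resonant frequencies}\label{freq}
In this section $\Gamma=\Gamma_0$ and $c=(1,c')$ with $c'\in\R^{r-1}$ small.
For $\nu\in\R^r$, the Laplacian of $\cR_{\Gamma,c}\times\R^r$ acts on
functions $F(u)e^{i\langle\nu,\phi\rangle}$ through the operator
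$\Delta_\nu=\Delta_0+\langle\nu,G^{-1}\nu\rangle$ on $F$. Here $\Delta_0$ is
the Laplacian of $\cR_{\Gamma,c}$ with weight $\sqrt{\det G}$. We restrict
all operators to $E$-invariant functions $F$, and put
\[
  \mathcal A_\nu=\Delta_0+\langle\nu,G^{-1}(\nu-\gamma)\rangle .
\]
Let $\alpha(\nu,c')$ be the lowest eigenvalue of $\mathcal A_\nu$. Since
$\cR/E$ is connected, this eigenvalue is simple and has a positive
eigenfunction. It is smooth in $(\nu,c')$ and analytic in $\nu$. For $c'=0$
and $\nu=(\kappa,\eta)\in\R\times\R^{r-1}$ we have
$\mathcal A_\nu=\Delta_\nu-m\kappa$, and we also define
\[
  \mathcal J_\nu=\Delta_\nu^2-2m\Delta_\nu+m^2\kappa^2 .
\]
The operators $\mathcal J_\nu$ will govern deformations inside $\C^m$, and
the $\mathcal A_\nu$ deformations in the direction of the new coordinate.

\begin{proposition}\label{res}
There is a basis $\lambda_1^0=\gamma,\lambda_2^0,\dots,\lambda_r^0$ of $\R^r$
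with the following properties at $c'=0$. In {\rm(b)} and {\rm(c)},
$\nu=\sum\ell_j\lambda_j^0$ with $\ell\in\Z^r$.
\begin{itemize}
\item[(a)] $\alpha(\lambda_j^0,0)=0$ for all $j$.
\item[(b)] If $\sum\ell_j=1$ and $\nu$ is none of the $\lambda_j^0$, then
$\mathcal A_\nu$ is invertible.
\item[(c)] If $\sum\ell_j=0$ and $\nu\ne0$, then $\mathcal J_\nu$ is
invertible.
\item[(d)] $\partial_\kappa\alpha(\lambda^0_1,0)=m$ and
$\partial_{c'}\alpha(\lambda_1^0,0)=0$, while the vectors
$\partial_{c'}\alpha(\lambda_j^0,0)$, $2\le j\le r$, form a basis of
$\R^{r-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $K$ be the weighted mean of $(G')^{-1}$ over $\cR$. It is positive
definite, and we write $\|\eta\|^2=\langle\eta,K\eta\rangle$. First order
perturbation of the constant eigenfunction gives
\begin{equation}\label{alpha}
  \alpha((\kappa,\eta),0)=\kappa^2-m\kappa+\|\eta\|^2+O(|\eta|^4),
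\end{equation}
with a remainder independent of $\kappa$. Next, $\alpha(\gamma,c')=0$ for
all $c'$, and $\partial_\nu\alpha(\gamma,c')$ is the weighted mean of
$G^{-1}\gamma$. The equations of the quadrics say that $G$ maps $(1,0)$ to
$(1,c')$. So $G^{-1}\gamma=(m,0)-mG^{-1}(0,c')$, and
\begin{equation}\label{mixed}
  \partial_\nu\alpha(\gamma,c')=(m,-mKc')+O(|c'|^2).
\end{equation}

Let $\eta_1=0,\eta_2,\dots,\eta_r\in\R^{r-1}$ be the vertices of a regular
simplex, with $\|\eta_i-\eta_j\|=1$ for $i\ne j$. For $y$ in a small interval
$[0,y_0)$ define analytic curves $\lambda_j(y)=(\kappa_j(y),y\eta_j)$ by
$\alpha(\lambda_j(y),0)=0$ and $\kappa_j(0)=m$. Then $\lambda_1(y)=\gamma$,
and by~\eqref{alpha} and~\eqref{mixed},
\[
  \kappa_j(y)=m-y^2\|\eta_j\|^2/m+O(y^4),\qquad
  \partial_{c'}\alpha(\lambda_j(y),0)=-myK\eta_j+O(y^2).
\]
After decreasing $y_0$, the $\lambda_j(y)$ form a basis satisfying (a) and
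(d) for every $y\in(0,y_0)$.

Fix $\ell$ and put $\nu(y)=\sum\ell_j\lambda_j(y)$. In case (b),
\begin{align*}
  \alpha(\nu(y),0)
  &=y^2\Bigl(\bigl\|\textstyle\sum\ell_j\eta_j\bigr\|^2
   -\sum\ell_j\|\eta_j\|^2\Bigr)+O(y^4)\\
  &=-y^2\sum_{i<j}\ell_i\ell_j+O(y^4)
   =\frac{y^2}2\Bigl(\sum\ell_j^2-1\Bigr)+O(y^4).
\end{align*}
Hence $\mathcal A_{\nu(y)}$ is positive for small $y>0$. In case (c), the
first coordinate $\kappa$ of $\nu(y)$ is $O(y^2)$, and
$\sum\ell_j\eta_j\ne0$. By the minimax principle, each eigenvalue $\mu$ of
$\Delta_{\nu(y)}$ exceeds the corresponding eigenvalue of $\Delta_0$ by an
amount between $C^{-1}y^2$ and $Cy^2$. For small $y>0$, all the numbers
$|\mu(\mu-2m)|$ are therefore bounded below by a positive multiple of $y^2$,
whereas $m^2\kappa^2=O(y^4)$. So $\mathcal J_{\nu(y)}$ is invertible for
small $y>0$.

In both cases, the analytic Fredholm theorem shows that the operator is
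invertible outside a discrete subset of $(0,y_0)$. There are countably many
$\ell$, so some $y$ lies outside all these subsets. Put
$\lambda_j^0=\lambda_j(y)$.
\end{proof}

We fix such a basis $\lambda^0$, and positive functions
$F_j\in\ker\mathcal A_{\lambda_j^0}$ with $F_1=1$.

\section{Lagrangian tubes}\label{tubes}
Let $g_t$, for $t$ near $0$, be a smooth family of K\"ahler metrics on the
ball of radius $2$ in $\C^{m+1}$. We assume that their K\"ahler form is the
standard one (the complex structure may vary), that they are invariant under
$\T^{m+1}$ and under conjugation, and that $g_0$ is the Euclidean metric.
For embeddings in flat space one takes $g_t=g_0$.

Our parameters are $\fp=(\Gamma,c',\lambda,t)$, close to
$\fp_0=(\Gamma_0,0,\lambda^0,0)$. The basis $\lambda$ gives coordinates
$\vartheta_j=\langle\lambda_j,\phi\rangle$ on $\R^r$. Taking them modulo
$2\pi$, we obtain a fixed closed manifold
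\[
  M=\cR\times T^r,\qquad x=(u,\vartheta)\in M.
\]
The pullback of $g_t$ under $\Psi\times\mathrm{id}_\C$ is translation
invariant. It descends to a K\"ahler metric $g_\fp$ on a neighbourhood of
$M\times\{0\}$ in $T^*M\times\C$. Its K\"ahler form is the differential of
$\Theta=p\,dx+\frac12\im(\bar w\,dw)$, where $w$ is the coordinate on $\C$.
The connection $\nabla$, the Laplacian $\Delta$, the Hodge decomposition and
all norms on $M$ will refer to the metric induced by $g_{\fp_0}$. On
$M\times S^1$, with coordinate $\psi$ on the circle, we use the measure
$d\vol_M\,d\psi/2\pi$. For functions on $M\times S^1$, the symbol $d$ means
the differential along $M$, and the subscript $\psi$ means the derivative
along $S^1$.

\begin{construction}[tubes]\label{tube}
A \emph{triple} $U=(f,a,h)$ consists of functions $f\colon M\to\R$,
$a\colon M\to\C$ and $h\colon M\times S^1\to\R$, where $h$ contains only
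Fourier modes $e^{il\psi}$ with $|l|\ge2$. Let $\sigma=\sigma(a)$ be the
coclosed part of the form $\frac12\im(\bar a\,da)$, so that
$\frac12\im(\bar a\,da)=\sigma+df_a$ with $f_a$ orthogonal to the locally
constant functions. For small $U$ and $\rho>0$ define the \emph{tube}
$X\colon M\times S^1\to T^*M\times\C$ by $X(x,\psi)=(x,p,w)$, where
\begin{equation}\label{X}
\begin{gathered}
  p=df-\sigma-\rho\im(\bar\zeta\,da)+\rho^2dh,\\
  w=a+\rho\zeta,\qquad \zeta=\sqrt{1+2h_\psi}\;e^{i\psi}.
\end{gathered}
\end{equation}
This is an embedding in $T^*M\times\C$. Its \emph{core} is the isotropic
embedding $x\mapsto(x,df-\sigma,a)$ of $M$.

The following transformations generate a compact group $\mathcal G$ acting
linearly on triples: the group $E$; the translations of $\vartheta$; the
rotations $(f,a,h)\mapsto(f,e^{i\psi_0}a,h(x,\psi-\psi_0))$; and the
conjugation
\[
  (f,a,h)\mapsto\bigl(-f(u,-\vartheta),\ \overline{a(u,-\vartheta)},\
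  -h(u,-\vartheta,-\psi)\bigr).
\]
They move the tube by isometries of $g_\fp$. A triple is called
\emph{symmetric} if it is fixed by $E$ and by the conjugation, and if $f$,
$e^{-i\psi}a$ and $h$ do not change when the same angle is added to all of
$\vartheta_1,\dots,\vartheta_r,\psi$. The symmetric triples are the fixed
points of a closed subgroup of $\mathcal G$.
\end{construction}

\begin{lemma}\label{crit}
The tube is Lagrangian. If a small symmetric triple is a critical point of
the volume of the tube among symmetric triples, then its tube is
$H$-minimal.
\end{lemma}
\begin{proof}
By~\eqref{X}, the form $X^*\Theta$ is the sum of $\frac12\rho^2d\psi$ and the
full differential of $S=f+f_a+\rho^2h+\frac\rho2\im(\bar a\zeta)$. So $X$ is
Lagrangian. By Cartan's formula, a variation $\dot U$ induces a Hamiltonian
variation of $X$, with Hamiltonian
\begin{equation}\label{chi}
  \chi=\dot S-\Theta(\dot X)
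  =\dot f-\rho\im(\bar\zeta\dot a)+\rho^2\dot h+\chi_0 .
\end{equation}
Here $\chi_0=\dot f_a-\frac12\im(\bar a\dot a)$ is a function on $M$,
bilinear in $a$ and $\dot a$. Every function $\chi$ on $M\times S^1$ has the
form~\eqref{chi}. Indeed, since $\zeta$ is close to $e^{i\psi}$, the modes
$l=\pm1$ of $\chi$ determine $\dot a$ pointwise, and the other modes then
determine $\dot f$ and $\dot h$. So criticality among all triples implies
$H$-minimality. Finally, the first variation at a symmetric triple is
unchanged if $\dot U$ is replaced by its average over the symmetry group,
which is a symmetric triple.
\end{proof}

To pass to the limit $\rho\to0$, we collect the derivatives of $U$ with
suitable weights:
\[
  D_\rho U=\bigl(df,\nabla df;\ a,da,\rho\nabla da;\
  h_\psi,h_{\psi\psi},\rho\,dh,\rho\,dh_\psi,\rho^2\nabla dh\bigr).
\]
This is a section of a fixed vector bundle $W$ over $M\times S^1$. Fix an
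integer $s\ge m+10$, and denote Sobolev spaces by $H^s$.

\begin{lemma}\label{scaled}
There is a smooth function $\mathcal V(\fp,\rho,Z)$, defined for
$(\fp,\rho)$ near $(\fp_0,0)$ and $Z$ near $0$ in $H^s(W)$, such that
\[
  \vol(X)=2\pi\rho\,\mathcal V(\fp,\rho,D_\rho U)\qquad\text{for }\rho>0 .
\]
Its $L^2$-gradient $\mathcal N(\fp,\rho,Z)$ with respect to $Z$ is a smooth
map into $H^s(W)$, and each derivative of $\mathcal N$ is bounded.
\end{lemma}
\begin{proof}
From~\eqref{X} we obtain
\begin{gather*}
  \nabla p=\nabla df-\nabla\sigma
  -\im(\rho\,d\bar\zeta\otimes da+\bar\zeta\,\rho\nabla da)+\rho^2\nabla dh,
  \qquad dw=da+\rho\,d\zeta,\\
  \rho^{-1}p_\psi=-\im(\bar\zeta_\psi\,da)+\rho\,dh_\psi,\qquad
  \rho^{-1}w_\psi=\zeta_\psi .
\end{gather*}
These expressions, as well as $p$ and $w$, are smooth pointwise functions of
$\rho$, $Z=D_\rho U$ and $(\sigma,\nabla\sigma)$. At $U=0$, the derivatives
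of $X$ along $M$ and the vector $\rho^{-1}X_\psi$ are linearly independent.
So $\vol(X)/2\pi\rho$ is the integral of a function
$\mathcal F(x,\psi,\fp,\rho,Z,\sigma,\nabla\sigma)$ which is smooth also at
$\rho=0$.

The form $\sigma$ is coclosed, its differential is
$\frac12\im(d\bar a\wedge da)$, and its harmonic part is that of
$\frac12\im(\bar a\,da)$. By Hodge theory,
$(\sigma,\nabla\sigma)=\mathsf P\mathsf q(Z)$, where $\mathsf q$ is a
pointwise quadratic expression in the components $a$ and $da$ of $Z$, and
$\mathsf P$ is a fixed pseudodifferential operator of order zero on $M$. Let
$\mathsf P$ act with $\psi$ as a parameter. Then $\mathsf P$ and
$\mathsf P^*$ are bounded on $H^s(M\times S^1)$, and
$\mathcal V=\int\mathcal F(\dots,Z,\mathsf P\mathsf q(Z))$ is defined for all
small $Z$. Its gradient is
\[
  \mathcal N=\partial_Z\mathcal F
  +\mathsf q'(Z)^*\,\mathsf P^*\,\partial_{(\sigma,\nabla\sigma)}\mathcal F .
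\]
The assertion follows from the usual product and composition estimates in
$H^s$, since $s>(m+1)/2$.
\end{proof}

\begin{lemma}\label{core}
For small $f$ and $a$, the function $h\mapsto\mathcal V(\fp,0,D_0(f,a,h))$
attains its minimum at a function $h^*$, and the minimum is the volume of
the core. The function $h^*$ is symmetric if $f$ and $a$ are. Moreover,
$h^*_{\psi\psi}\to0$ in $H^s$ as $\fp\to\fp_0$ and $D_0(f,a,0)\to0$ in $H^s$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the tangent space of the core at $x$. Its symplectic complement
is the orthogonal sum of $\Pi$ and a complex line. The map
$v\mapsto(0,-\im(\bar v\,da),v)$ takes $\C$ into this complement and
preserves the symplectic form. Composing it with the projection to the
complex line, we obtain a Euclidean norm $|\cdot|_x$ on $\C$ whose area form
is the standard one. The formulae in the previous proof give
\[
  \mathcal V(\fp,0,D_0U)=\int_M\Bigl(\frac1{2\pi}\int_0^{2\pi}
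  |\zeta_\psi|_x\,d\psi\Bigr)d\vol_{\rm core}.
\]
The curve $\zeta(x,\cdot)$ encloses area $\pi$. By the isoperimetric
inequality its length is at least $2\pi$, with equality for the unit circle
of $|\cdot|_x$. That circle is given by $1+2h^*_\psi=|e^{i\psi}|_x^{-2}$. The
right-hand side has mean $1$ and only even modes, so it determines an
admissible $h^*$. It depends smoothly and equivariantly on $\fp$ and on the
$1$-jet of the core, and it equals $1$ for $\fp=\fp_0$, $f=a=0$. This gives
the remaining statements.
\end{proof}

The triple $U=0$ is critical for all $\fp$ and $\rho$, because it is the only
triple fixed by the whole of $\mathcal G$. We describe the Hessian there in
terms of the joint eigenfunctions of $\Delta$, $-i\partial/\partial\phi_1$
and $-i\partial/\partial\psi$, with eigenvalues $\mu$, $\kappa$ and $l$. Note
that $\kappa^2\le\mu$. Put $\mathsf j=\mu^2-2m\mu+m^2\kappa^2$.

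\begin{lemma}\label{hess}
For $\rho\ge0$, the Hessian of $U\mapsto\mathcal V(\fp_0,\rho,D_\rho U)$ at
$U=0$ is the diagonal operator $\mathcal L_\rho$ whose multipliers on $f$,
$a$ and $h$ are, respectively,
\[
  \mathsf j,\qquad \mu-m\kappa+\tfrac12\rho^2\mathsf j,\qquad
  l^4-l^2+2\rho^2(l^2\mu+lm\kappa)+\rho^4\mathsf j .
\]
\end{lemma}
\begin{proof}
By continuity we may assume that $\rho>0$. For a closed $H$-minimal
Lagrangian submanifold of a flat K\"ahler manifold, the second variation of
volume with Hamiltonian $\chi$ is given by Oh's formula~\cite{Oh}:
\[
  \int\Bigl((\Delta\chi)^2-2\langle\mathrm{II}(\nabla\chi,\nabla\chi),H\rangle
  +\langle i\nabla\chi,H\rangle^2\Bigr),
\]
with the Laplacian and gradient of that submanifold. The tube of $U=0$ is the
product of $M$ and a circle of radius $\rho$. On the first factor we have
$\langle\mathrm{II}(v,v),H\rangle=m|v|^2$, since $H=-mz$ and $|z|=1$. Hence
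the multiplier on $\chi$ is
\[
  \Bigl(\mu+\frac{l^2}{\rho^2}\Bigr)^2-2m\mu-\frac{2l^2}{\rho^4}
  +\Bigl(m\kappa+\frac l{\rho^2}\Bigr)^2
  =\mathsf j+\frac{2(l^2\mu+lm\kappa)}{\rho^2}+\frac{l^4-l^2}{\rho^4}.
\]
It remains to substitute $\chi=f-\rho\im(ae^{-i\psi})+\rho^2h$
from~\eqref{chi}. The three summands have $l=0$, $|l|=1$ and $|l|\ge2$.
\end{proof}

\section{Reduction to one equation}\label{reduction}
Let $\mathcal X$ be the real Hilbert space of symmetric triples of class
$H^s$. Put $U_j=(0,F_je^{i\vartheta_j},0)$, and let $\mathcal X_0$ be the
span of $U_1,\dots,U_r$. Define the diagonal operator
\[
  \Lambda_\rho=\Bigl(1+\Delta,\quad(1+\Delta)^{1/2}(1+\rho^2\Delta)^{1/2},
  \quad-\partial_\psi^2+\rho^2\Delta\Bigr).
\]
We say that a function of $(\fp,\rho,\eps)$ is \emph{regular} if it is smooth
in $(\fp,\eps)$, and it and all these derivatives are jointly continuous in
$(\fp,\rho,\eps)$.

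\begin{proposition}\label{LS}
For $(\fp,\rho,\eps)$ near $(\fp_0,0,0)$, where $\rho\ge0$ and $\eps\in\R^r$,
there are symmetric triples $U=U(\fp,\rho,\eps)$ with the following
properties.
\begin{itemize}
\item[(1)] The maps $U$ and $D_\rho U$ into $H^s$ are regular, and so is the
function $\Phi=\mathcal V(\fp,\rho,D_\rho U)$.
\item[(2)] $U(\fp,\rho,0)=0$, and $\partial U/\partial\eps_j=U_j$ at
$(\fp_0,0,0)$.
\item[(3)] Changing the sign of $\eps_j$ translates $U$ by $\pi$ in
$\vartheta_j$. If $\eps_j=0$, then $U$ does not depend on $\vartheta_j$.
\item[(4)] If $\rho=0$, then $\Phi$ is the volume of the core.
\item[(5)] If $\rho>0$ and $\partial\Phi/\partial\eps=0$, then the tube of
$U$ is a smooth $H$-minimal Lagrangian submanifold.
\end{itemize}
\end{proposition}
\begin{proof}
We take $Y=\Lambda_\rho U\in\mathcal X$ as the unknown, and put
$T_\rho=D_\rho\Lambda_\rho^{-1}$. Each component of $T_\rho$ is the
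composition of a fixed operator of order zero on $M$ with a multiplier that
is uniformly bounded and continuous in $\rho\in[0,1]$. For instance, the
components $\rho\nabla da$ and $\rho^2\nabla dh$ correspond to the operator
$\nabla d(1+\Delta)^{-1}$ and the multipliers
\[
  \rho(1+\mu)^{1/2}(1+\rho^2\mu)^{-1/2}\quad\text{and}\quad
  \rho^2(1+\mu)(l^2+\rho^2\mu)^{-1}.
\]
Hence $T_\rho$, its $L^2$-adjoint $T_\rho^*$, and likewise
$\Lambda_\rho^{-1}$, are uniformly bounded on $H^s$. By dominated convergence
they are strongly continuous in $\rho$. The $L^2$-gradient of
$Y\mapsto\mathcal V(\fp,\rho,T_\rho Y)$ is
\[
  \mathcal E(\fp,\rho,Y)=T_\rho^*\,\mathcal N(\fp,\rho,T_\rho Y).
\]
It is $\mathcal G$-equivariant (for $\rho=0$ by continuity), so it maps a
ball of $\mathcal X$ to $\mathcal X$. By Lemma~\ref{scaled} it is jointly
continuous, and smooth in $(\fp,Y)$ with bounds independent of $\rho$. We
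have $\mathcal E(\fp,\rho,0)=0$, and its derivative in $Y$ at
$(\fp_0,\rho,0)$ is
$\mathsf L_\rho=\Lambda_\rho^{-1}\mathcal L_\rho\Lambda_\rho^{-1}$.

We claim that $\mathsf L_\rho$ has a uniformly bounded inverse on
$\mathcal X_0^\perp$ for small $\rho$. A symmetric $f$ contains only the
frequencies $\sum\ell_j\lambda^0_j$ with $\sum\ell_j=0$. The frequency $0$
does not occur, because $f$ is odd in $\vartheta$. So the multiplier
$\mathsf j/(1+\mu)^2$ never vanishes, by Proposition~\ref{res}(c), and it
tends to $1$ as $\mu\to\infty$. A symmetric $a$ contains only frequencies
with $\sum\ell_j=1$, and its Fourier coefficients are real functions on
$\cR$. Its multiplier
\[
  \frac{\mu-m\kappa+\rho^2\mathsf j/2}{(1+\mu)(1+\rho^2\mu)}
\]
is at least $1/4$ for all large $\mu$, uniformly in $\rho$. By
Proposition~\ref{res}(a),(b), the finitely many other values on
$\mathcal X_0^\perp$ are nonzero at $\rho=0$. Finally, the multiplier on $h$
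is
\[
  1+\frac{-l^2+2\rho^2lm\kappa+\rho^4(m^2\kappa^2-2m\mu)}{(l^2+\rho^2\mu)^2}
  \ge\frac34-O(\rho),
\]
because $|l|\ge2$ and $\kappa^2\le\mu$. This proves the claim. The inverse,
being a multiplier, is again strongly continuous in $\rho$.

Write $Y=\sum\eps_j\Lambda_0U_j+Y^\perp$ with $Y^\perp\in\mathcal X_0^\perp$,
and let $\mathcal E^\perp$ be the component of $\mathcal E$ in
$\mathcal X_0^\perp$. The map
\[
  Y^\perp\mapsto Y^\perp-\mathsf L_\rho^{-1}\mathcal E^\perp(\fp,\rho,Y)
\]
is a uniform contraction of a fixed small ball for all $(\fp,\rho,\eps)$ near
$(\fp_0,0,0)$. Its fixed point is jointly continuous, and it is smooth in
$(\fp,\eps)$ with bounds independent of $\rho$. By interpolation it is
regular. Put $U=\Lambda_\rho^{-1}Y$. Then (1) holds, and (2) follows from
$\mathcal E(\fp,\rho,0)=0$ and $\mathsf L_0\mathcal X_0=0$.

The translation by $\pi$ in $\vartheta_j$ preserves $\mathcal X$, changes the
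sign of $U_j$ and fixes the other $U_i$. If $\eps_j=0$, the contraction
preserves the closed subspace of triples independent of $\vartheta_j$, by
equivariance. Uniqueness of the fixed point gives~(3).

The $h$-component of $\mathcal E$ vanishes at our solution. For fixed small
$f$ and $a$, this equation has only one small symmetric solution $h$, by the
same contraction argument applied to $h$ alone. When $\rho=0$, this solution
is the function $h^*$ of Lemma~\ref{core}, which proves~(4).

If $\partial\Phi/\partial\eps=0$, then the component of $\mathcal E$ in
$\mathcal X_0$ vanishes as well, and Lemma~\ref{crit} applies. The tube is of
class $C^6$ by the choice of $s$. The $H$-minimal equation for a local
generating function is quasilinear elliptic of order four
(see~\cite{JLS}), so the tube is a smooth submanifold.
\end{proof}

By (3), $\Phi$ is even in each $\eps_j$. Therefore
$B_j=\eps_j^{-1}\partial\Phi/\partial\eps_j$ extends to a regular function,
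which is also even in each variable $\eps_i$.

\begin{lemma}\label{bif}
Near $(\fp_0,0,0)$, the equations $B_2=\dots=B_r=0$ determine $c'$ as a
regular function of $(\Gamma,\lambda,t,\rho,\eps)$. Let
$B(\Gamma,\lambda,t,\rho,\eps)$ be the result of substituting it in $B_1$,
and let $\kappa_1$ be the first coordinate of $\lambda_1$. Then $B$ is even
in $\eps_1$, and at the point $(\Gamma_0,\lambda^0,0,0,0)$ we have
\begin{equation}\label{signs}
  B=0,\qquad \frac{\partial B}{\partial\kappa_1}>0,\qquad
  \frac{\partial^2B}{\partial\eps_1^2}<0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Gamma=\Gamma_0$ and $t=\rho=0$, and suppose that only $\eps_j$ is
nonzero. By Proposition~\ref{LS}(3) and symmetry, $f=0$ and
$a=F(u)e^{i\vartheta_j}$, where $F$ is real and odd in $\eps_j$. By (2),
\begin{equation}\label{F}
  F=\eps_j\bigl(F_j+O(|\fp-\fp_0|+\eps_j^2)\bigr).
\end{equation}
The form $\frac12F^2d\vartheta_j$ is coclosed, so the core has
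$p=-\frac12F^2d\vartheta_j$. By~\eqref{angle}, the first variation of the
volume of the zero section in the direction of a $1$-form $p$ is
$\int\langle p,d\theta\rangle$. Thus the volume of the core is an even
functional of $F$, with expansion
\begin{equation}\label{W}
\begin{aligned}
  \mathcal W(F)&=\vol(M)+\frac12\int_M\bigl(|da|^2
  -F^2\langle d\vartheta_j,d\theta\rangle\bigr)+O(\|F\|^4)\\
  &=\vol(M)+\frac12\int_MF\,\mathcal A_{\lambda_j}F+O(\|F\|^4).
\end{aligned}
\end{equation}
In this formula $M$ carries the metric induced by $g_\fp$. The lowest
eigenfunction of $\mathcal A_{\lambda_j}$ is also $F_j+O(|\fp-\fp_0|)$, and
its eigenvalue vanishes at $\fp_0$. Hence~\eqref{F} and~\eqref{W} give
\[
  B_j|_{\eps=0}=\|F_j\|_{L^2(M)}^2\,\alpha(\lambda_j,c')+O(|\fp-\fp_0|^2).
\]
By Proposition~\ref{res}, at $(\fp_0,0,0)$ all the $B_j$ vanish, the matrix
$\partial(B_2,\dots,B_r)/\partial c'$ is invertible,
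$\partial B_1/\partial c'=0$, and $\partial B_1/\partial\kappa_1>0$. So we
can solve for $c'$, and the solution is even in $\eps_1$. It follows that
the two derivatives in~\eqref{signs} equal the corresponding derivatives of
$B_1$.

It remains to compute $\partial^2B_1/\partial\eps_1^2$. Take $\fp=\fp_0$ and
$j=1$, so that $F=\eps_1+O(\eps_1^3)$. The differential of $\mathcal W$ at
the constant function $\eps_1$ is $O(\eps_1^3)$, since $\mathcal W$ is even
and $\mathcal A_\gamma1=0$. Hence $\Phi=\mathcal W(\eps_1)+O(\eps_1^6)$. By
Construction~\ref{chart}, the core with constant $F=\eps_1$ is, up to
reparametrisation,
\[
  (u,\phi)\mapsto\Bigl(\sqrt{1-m\eps_1^2}\;\iota_{\Gamma_0,(1,0)}(u,\phi),\
  \eps_1e^{im\phi_1}\Bigr).
\]
Since $G=\mathrm{diag}(1,G')$, we obtain
\[
  \frac{\mathcal W(\eps_1)}{\vol(M)}
  =(1-m\eps_1^2)^{\frac{m-1}2}\bigl(1+m(m-1)\eps_1^2\bigr)^{\frac12}
  =1-\frac{m^3(m-1)}4\,\eps_1^4+O(\eps_1^6).
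\]
Therefore $\partial^2B_1/\partial\eps_1^2=-2m^3(m-1)\vol(M)$, which is
negative because $m\ge2$.
\end{proof}

The following estimate will separate the sheets.

\begin{lemma}\label{sep}
There is a constant $C$ such that the following holds for all
$(\fp,\rho,\eps)$ near $(\fp_0,0,0)$ with $\eps_1\ge\dots\ge\eps_r\ge0$. Put
$\eps_{r+1}=0$. If $\xi\in[-\pi,\pi]^r$ and $\xi_1=\dots=\xi_{j-1}=0$, then
\[
  |a(u,\vartheta+\xi)-a(u,\vartheta)|\ge C^{-1}\eps_j|\xi_j|-C\eps_{j+1}.
\]
\end{lemma}
\begin{proof}
Let $a^{(j)}$ be the $a$-component of
$U(\fp,\rho,\eps_1,\dots,\eps_j,0,\dots,0)$. It is independent of
$\vartheta_{j+1},\dots,\vartheta_r$, and $a-a^{(j)}=O(\eps_{j+1})$. By
Proposition~\ref{LS}(1),(2),
\[
  a^{(j)}=a^{(j-1)}+\eps_j(F_je^{i\vartheta_j}+R_j),
\]
where $R_j$ is independent of $\vartheta_{j+1},\dots,\vartheta_r$ and tends
to zero in $C^1$ as $(\fp,\rho,\eps)\to(\fp_0,0,0)$. The translation by $\xi$
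does not change $a^{(j-1)}$. It changes $F_je^{i\vartheta_j}$ by at least
$\frac2\pi|\xi_j|\min F_j$, and $R_j$ by at most
$|\xi_j|\max|\partial R_j/\partial\vartheta_j|$. Since $\min F_j>0$, the
estimate follows.
\end{proof}

\section{Lagrangian embeddings}\label{embeddings}
By a \emph{toric K\"ahler manifold with a fixed point} we mean a connected
K\"ahler manifold $V$ on which a torus of dimension $\dim_\C V$ acts
effectively by holomorphic isometries, fixing some point. Examples are the
complex Euclidean, projective and hyperbolic spaces, and all compact toric
K\"ahler manifolds.

\begin{theorem}\label{main}
Let $\cR\subset\R^m$ be a nonempty compact nondegenerate intersection of
$m-n$ diagonal quadrics, and let $\tau\colon\Z^{m-n}\to\{\pm1\}^m$ be any
homomorphism. Then $N_\tau\times S^1$ admits an $H$-minimal Lagrangian
embedding in $\C^{m+1}$. It also admits one in every toric K\"ahler manifold
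$V$ of complex dimension $m+1$ with a fixed point.
\end{theorem}
\begin{proof}
\emph{The ambient metric.} Near the fixed point of $V$ there are holomorphic
coordinates in which the torus acts as $\T^{m+1}$ and the metric is standard
at the origin. An invariant local K\"ahler potential depends only on the
$|z_k|$, so conjugation is an antisymplectic isometry. Moser's argument,
applied equivariantly, gives Darboux coordinates in which the torus and the
conjugation still act in the standard way, and the metric is still standard
at the origin. If $g(z)$ is the matrix of the metric in these coordinates,
then $g_t(z)=g(tz)$ is a family as in Section~\ref{tubes}. For $t>0$ it is
homothetic to the metric on a small ball in $V$. So it suffices to find an
embedding that is $H$-minimal for some $g_t$ with $t>0$. By
Lemma~\ref{normal}, we may assume that $\cR$ is given by~\eqref{nf}.

Fix a product neighbourhood of $(\Gamma_0,\lambda^0,0,0,0)$ in which the two
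inequalities in~\eqref{signs} and the conclusion of Lemma~\ref{sep} hold. All
the choices below are made inside it, and $c'$ is always given by
Lemma~\ref{bif}.

\smallskip
\emph{The choice of $\Gamma$.} Consider the integer $r\times m$ matrices $A$
whose columns $A_k$ satisfy
\[
  \tau(\ell)_k=(-1)^{\langle A_k,\ell\rangle}\qquad\text{for all }\ell\in\Z^r.
\]
This condition prescribes $A$ only modulo $2$. Hence the matrices $A/d_0$,
where $d_0$ is a positive integer, are dense. Fix $\Gamma=A/d_0$ so close to
$\Gamma_0$ that $B(\Gamma,\lambda^*,0,0,0)=0$ for some $\lambda^*$; this is
possible since $\partial B/\partial\kappa_1>0$. Let $d_1$ be a positive
common multiple of the nonzero $r\times r$ minors of $A$.

Choose $\eps_+>0$ so small that, whenever all $|\eps_j|\le\eps_+$, we have
$|\zeta|\le2$ and the forms $p(\cdot,\psi)$ in~\eqref{X} satisfy the
hypothesis of Lemma~\ref{double} for this $\Gamma$. This can be done
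uniformly in the other parameters, because $\|D_\rho U\|_{H^s}=O(|\eps|)$. As
$B$ is even and strictly concave in $\eps_1$, we have
$B(\Gamma,\lambda^*,0,0,(\eps_+,0,\dots,0))<0$.

\smallskip
\emph{The choice of $\lambda$.} Increasing $\kappa_1$ slightly, we find a
nonempty open set of bases $\lambda$ for which
\[
  B(\Gamma,\lambda,0,0,0)>0>B(\Gamma,\lambda,0,0,(\eps_+,0,\dots,0)).
\]
In this set we choose a basis of the form
\[
  \lambda_j=\frac{2Q_j}{d_0q},
\]
where $q$ is a power of $3$, and the $Q_j$ are the rows of an integer matrix
$Q$ congruent to the identity modulo $3d_1$. Such bases are dense, as $q$ can
be arbitrarily large. Note that $Q$ is invertible modulo $qd_1$.

\smallskip
\emph{The choice of $\eps$, $\rho$ and $t$.} Take $\eps_-\in(0,\eps_+)$ such
that $B$ is still positive at $\eps=(\eps_-,0,\dots,0)$. Choose positive
numbers $\eps_2,\dots,\eps_r,\rho,t$ one after another, each sufficiently
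small compared with $\eps_-$ and with those already chosen. We can then
achieve two things. First, $B$ remains positive at $\eps_1=\eps_-$ and
negative at $\eps_1=\eps_+$. Second, for every $\eps_1\in[\eps_-,\eps_+]$ and
every nonzero $\xi\in T^r$ with $qd_1\xi=0$, we have
\begin{equation}\label{gap}
  |a(u,\vartheta+\xi)-a(u,\vartheta)|>4\rho .
\end{equation}
Indeed, the first nonzero coordinate of $\xi$ satisfies
$|\xi_j|\ge2\pi/(qd_1)$. If $\eps_{j+1}\le\pi\eps_j/(C^2qd_1)$, then
Lemma~\ref{sep} bounds the left-hand side of~\eqref{gap} from below by
$\pi\eps_j/(Cqd_1)$.

By the intermediate value theorem, $B=0$ for some
$\eps_1\in(\eps_-,\eps_+)$. For this value $\partial\Phi/\partial\eps=0$, so
the tube is $H$-minimal by Proposition~\ref{LS}(5). We lift it to
$\Omega\times\C$ and apply $\Psi\times\mathrm{id}$. The result is a
Lagrangian immersion
\[
  \widetilde X\colon\cR\times\R^r\times S^1\to\C^{m+1}
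\]
which is $H$-minimal for $g_t$.

\smallskip
\emph{Injectivity.} Let $\Z^r$ act on the source by
\begin{equation}\label{deck}
  \ell\cdot(u,\phi,\psi)=(\tau(\ell)u,\ \phi+\pi d_0q\ell,\ \psi).
\end{equation}
The quotient is $N_\tau\times S^1$. The element $\ell$ changes $\vartheta$ by
$2\pi Q\ell$. It multiplies the $k$th coordinate of $\C^m$ by
$\tau(\ell)_k(-1)^{q\langle A_k,\ell\rangle}$, which equals $1$ since $q$ is
odd. As $U$ is $E$-invariant, $\widetilde X$ descends to $N_\tau\times S^1$.

Conversely, suppose that
$\widetilde X(u,\phi,\psi)=\widetilde X(u',\phi',\psi')$. Apply
Lemma~\ref{double} to the forms $p(\cdot,\psi)$ and $p(\cdot,\psi')$. It
shows that $u'\in Eu$ and that $\langle A_k,\phi'-\phi\rangle\in\pi d_0\Z$
whenever $u_k\ne0$. These columns $A_k$ span $\R^r$, so by Cramer's rule
$\phi'-\phi=\pi d_0\ell'/d_1$ for some $\ell'\in\Z^r$. The corresponding
change of $\vartheta$ is $\xi=2\pi Q\ell'/(qd_1)$. Equality of the last
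coordinates $w=a+\rho\zeta$, together with the $E$-invariance of $a$, gives
\[
  |a(u,\vartheta+\xi)-a(u,\vartheta)|\le4\rho .
\]
By~\eqref{gap}, $\xi=0$ in $T^r$. Since $Q$ is invertible modulo $qd_1$, we
get $\ell'=qd_1\ell$ with $\ell\in\Z^r$. Thus $\phi'=\phi+\pi d_0q\ell$, and
$u'=\tau(\ell)u$ by Lemma~\ref{double}. The last coordinates now give
$\zeta(u,\vartheta,\psi)=\zeta(u,\vartheta,\psi')$, that is, $\psi=\psi'$.
So the two points lie in the same orbit of~\eqref{deck}, and $\widetilde X$
embeds the closed manifold $N_\tau\times S^1$. Its image is a smooth
submanifold which is $C^1$-diffeomorphic, and hence diffeomorphic, to
$N_\tau\times S^1$.
\end{proof}

Taking for $\tau$ the monodromy of $N_\Gamma$, or the trivial homomorphism,
we obtain the following.

\begin{corollary}\label{cor}\
\begin{itemize}
\item[(1)] For every compact manifold $N_\Gamma$ of~\cite{MP1}, whether or
not its polytope is Delzant, $N_\Gamma\times S^1$ admits $H$-minimal
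Lagrangian embeddings in $\C^{m+1}$ and in $\C P^{m+1}$.
\item[(2)] The same holds for $\cR_P\times T^{m-n+1}$, where $P$ is any
simple $n$-polytope with $m$ facets.
\end{itemize}
\end{corollary}

\begin{remark}
The product $N_\tau\times S^1$ is itself a manifold of the type $N_\tau$: add
the quadric $u_{m+1}^2=1$, and let the new generator of $\Z^{r+1}$ change the
sign of $u_{m+1}$. Hence, for every $k\ge1$, Theorem~\ref{main} also applies
to $N_\tau\times T^k$ in complex dimension $m+k$.
\end{remark}

\begin{example}[one quadric]
Let $\cR=S^{m-1}$. Then $N_\tau$ is $S^{m-1}\times S^1$ if $\det\tau(1)=1$,
and the Klein bottle $\mathcal K^m$ if $\det\tau(1)=-1$. The Delzant
condition gives the former only for even $m$, and the latter only for odd
$m$, see~\cite[Proposition~5.3]{MP1}. By Theorem~\ref{main}, both
$S^{m-1}\times T^2$ and $\mathcal K^m\times S^1$ are $H$-minimal Lagrangian
submanifolds of $\C^{m+1}$ for all $m\ge2$.

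For even $m$ and $\Gamma=(1,\dots,1,2)$ we have $N_\Gamma\cong\mathcal K^m$,
which has no Lagrangian embedding in $\C^m$ by~\cite{Sh} and~\cite{Ne}. So
the factor $S^1$ cannot be removed from Theorem~\ref{main} or from
Corollary~\ref{cor}(1).
\end{example}

\begin{example}[polygons]
If $P$ is an $m$-gon, then $\cR_P$ is an orientable surface $S_g$ of genus
$g=1+2^{m-3}(m-4)$, see~\cite[\S5]{MP1}. In the Delzant case the monodromy of
$N_\Gamma\to T^{m-2}$ contains free involutions. These have Lefschetz number
zero, so the bundle is nontrivial when $m\ge5$. Corollary~\ref{cor}(2) gives
the untwisted product $S_g\times T^{m-1}\subset\C^{m+1}$; for a pentagon this
is $S_5\times T^4\subset\C^6$.
\end{example}

\begin{example}[polytopes with no Delzant realisation]
Let $P$ be dual to a cyclic $n$-polytope with $m\ge2^n$ vertices, where
$n\ge4$. Any two facets of $P$ meet. In a Delzant realisation the $m$ normal
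vectors would therefore be distinct and nonzero modulo $2$, which is
impossible (this observation is due to Davis and Januszkiewicz~\cite{DJ}). So
no immersion $N_\Gamma\looparrowright\C^m$ whose polytope has this
combinatorial type is an embedding. Nevertheless, all the manifolds
$N_\Gamma\times S^1$, and also $\cR_P\times T^{m-n+1}$, are $H$-minimal
Lagrangian submanifolds of $\C^{m+1}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ALP} M.~Audin, F.~Lalonde and L.~Polterovich. \emph{Symplectic
rigidity: Lagrangian submanifolds}. In: Holomorphic Curves in Symplectic
Geometry, Progr. Math.~117, Birkh\"auser, Basel, 1994, 271--321.

\bibitem{BPS} R.~G.~Bettiol, P.~Piccione and B.~Santoro. \emph{Equivariant
deformations of Hamiltonian stationary Lagrangian submanifolds}.
arXiv:1302.6970.

\bibitem{BC} A.~Butscher and J.~Corvino. \emph{Hamiltonian stationary
Lagrangian tori in K\"ahler manifolds}. arXiv:0811.2829.

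\bibitem{CM} B.-Y.~Chen and J.-M.~Morvan. \emph{Deformations of isotropic
submanifolds in K\"ahler manifolds}. J.~Geom. Phys.~13 (1994), 79--104.

\bibitem{DJ} M.~W.~Davis and T.~Januszkiewicz. \emph{Convex polytopes,
Coxeter orbifolds and torus actions}. Duke Math.~J.~62 (1991), 417--451.

\bibitem{HR} F.~H\'elein and P.~Romon. \emph{Hamiltonian stationary
Lagrangian surfaces in $\C^2$}. Comm. Anal. Geom.~10 (2002), 79--126.

\bibitem{JLS} D.~Joyce, Y.-I.~Lee and R.~Schoen. \emph{On the existence of
Hamiltonian stationary Lagrangian submanifolds in symplectic manifolds}.
Amer. J.~Math.~133 (2011), 1067--1092.

\bibitem{Ko} A.~Kotelskiy. \emph{Minimal and Hamiltonian-minimal submanifolds
in toric geometry}. arXiv:1307.8140.

\bibitem{Mi} A.~E.~Mironov. \emph{New examples of Hamilton-minimal and
minimal Lagrangian manifolds in $\C^n$ and $\C P^n$}. Sb. Math.~195 (2004),
85--96.

\bibitem{MP1} A.~E.~Mironov and T.~E.~Panov. \emph{Intersections of quadrics,
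moment-angle manifolds, and Hamiltonian-minimal Lagrangian embeddings}.
Funct. Anal. Appl.~47 (2013), 38--49; arXiv:1103.4970.

\bibitem{MP2} A.~E.~Mironov and T.~E.~Panov. \emph{Hamiltonian minimal
Lagrangian submanifolds in toric varieties}. arXiv:1301.2679.

\bibitem{Ne} S.~Nemirovski. \emph{Lagrangian Klein bottles in $\R^{2n}$}.
Geom. Funct. Anal.~19 (2009), 902--909.

\bibitem{Og} V.~Oganesyan. \emph{Monotone Lagrangian submanifolds of $\C^n$
and toric topology}. arXiv:1812.05007.

\bibitem{OS} V.~Oganesyan and Y.~Sun. \emph{Products and connected sums of
spheres as monotone Lagrangian submanifolds}. arXiv:1905.08891.

\bibitem{Oh} Y.-G.~Oh. \emph{Volume minimization of Lagrangian submanifolds
under Hamiltonian deformations}. Math.~Z.~212 (1993), 175--192.

\bibitem{Sh} V.~V.~Shevchishin. \emph{Lagrangian embeddings of the Klein
bottle and combinatorial properties of mapping class groups}. Izv. Math.~73
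(2009), 797--859.

\end{thebibliography}

\end{document}
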